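\documentclass[11pt]{amsart}
\usepackage[margin=1.3in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[colorlinks=true,linkcolor=black,citecolor=blue,urlcolor=blue]{hyperref}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}
\newtheorem{cor}{Corollary}
\newtheorem{lem}{Lemma}[section]

\newcommand{\eps}{\varepsilon}
\newcommand{\cF}{\mathcal{F}}
\newcommand{\cT}{\mathcal{T}}

\title[The fractional Aharoni--Zerbib ratio]{The order of the fractional Aharoni--Zerbib ratio via common neighborhoods}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\begin{abstract}
In their generalization of Tuza's conjecture, Aharoni and Zerbib introduced $h^*(k,m)$, the supremum of the ratio between the fractional $m$-covering number and the $m$-matching number of a $k$-uniform hypergraph. Let $K=\binom km$. In this note, we show that
\[
\Big(\frac12-o(1)\Big)\frac{K}{\ln K}\le h^*(k,m)\le (1+o(1))\frac{K}{\ln K}
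\]
whenever $\min(m,k-m)/\ln\ln k\to\infty$. Earlier upper bounds were of order $K$. In this range $h^*(k,m)$ exceeds even the integral $m$-covering number of every $m$-intersecting hypergraph, so the extremal ratio is not attained at matching number one. The main point is that the edges sharing $m$ vertices with each of two dissimilar edges have a fractional cover of weight $Ke^{-\Omega(\min(m,k-m))}$.
\end{abstract}
\maketitle

\section{Introduction}
Tuza \cite{Tuza} conjectured that the triangles of a graph can be covered by at most twice as many edges as there are triangles in a largest edge-disjoint family. Aharoni and Zerbib \cite{AZ} placed this in the following setting. Let $H$ be a $k$-uniform hypergraph and let $1\le m<k$. An \emph{$m$-matching} is a set of edges, any two of which share fewer than $m$ vertices. An \emph{$m$-cover} is a family of $m$-sets such that every edge contains one of them. Write $\nu(H)$ for the largest size of an $m$-matching, $\tau(H)$ for the smallest size of an $m$-cover, and $\tau^*(H)$ for the fractional relaxation of $\tau(H)$. Put
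\[
h(k,m)=\sup_H\frac{\tau(H)}{\nu(H)},\qquad h^*(k,m)=\sup_H\frac{\tau^*(H)}{\nu(H)},
\]
and let $g(k,m)$ and $g^*(k,m)$ be the same suprema over hypergraphs with $\nu(H)=1$. Aharoni and Zerbib set out to estimate these functions. They conjectured that $h(k,m)=g(k,m)$ for all $k$ and $m$ \cite[Conjecture 1.4]{AZ}, which for $(k,m)=(3,2)$ would imply Tuza's conjecture.

With $K=\binom km$, a maximal $m$-matching shows that $h^*(k,m)\le K$, and a theorem of F\"uredi \cite{Furedi} gives $h^*(k,m)\le K-1+1/K$. Better estimates appear in \cite{AZ,BMSSZ,Parker}, but all the upper bounds on $h^*(k,m)$ that we know of are a constant fraction of $K$. Aharoni and Zerbib proved that $g^*(k,2)=(\frac14+o(1))k^2$, and Wang \cite{Wang} recently proved that $h^*(k,k-1)=g^*(k,k-1)=\frac{k+1}2$. In these two cases $h^*(k,m)$ does have order $K$, and in the second one the fractional analogue of the conjecture is true.

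In this note, we show that these cases are exceptional. For each large $k$ and all but $O(\ln\ln k)$ values of $m$, we prove that $h^*(k,m)$ has order $K/\ln K$. When $\min(m,k-m)/\ln\ln k\to\infty$, our upper and lower bounds differ by a factor of $2+o(1)$. For the same values of $m$ we obtain
\[
g^*(k,m)\le g(k,m)<h^*(k,m)\le h(k,m),
\]
where the middle gap is exponential in $\min(m,k-m)$. Thus $h^*(k,m)\ne g^*(k,m)$, and the conjectured equality $h(k,m)=g(k,m)$ fails in a strong form. The upper bounds on $g$ and on $h^*$ both come from one covering lemma for common neighborhoods.

\section{A bound on common neighborhoods}

Throughout, we write
\[
d=k-m,\qquad K=\binom km,\qquad \kappa=\frac{md}{k}.
\]
Then $\frac12\min(m,d)\le\kappa\le\min(m,d)$, and
\begin{equation}\label{eq:lnK}
\ln k\le \ln K\le 2\kappa\ln k .
\end{equation}
Vandermonde's identity gives
\begin{equation}\label{eq:vdm}
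\binom dt\le K\qquad\text{for }0\le t\le m.
\end{equation}

We say that two sets \emph{conflict} if they share at least $m$ vertices. All families are finite, and we use $\tau$ and $\tau^*$ for families of sets of any size at least $m$. A \emph{fractional $m$-cover} of $\cF$ assigns nonnegative weights to $m$-sets so that each member of $\cF$ contains total weight at least $1$. Its least possible total weight is $\tau^*(\cF)$. A \emph{fractional $m$-matching} is a function $y\colon\cF\to[0,1]$ with $\sum_{F\supseteq S}y(F)\le1$ for every $m$-set $S$. By duality, the largest value of $y(\cF)=\sum_{F\in\cF}y(F)$ is also $\tau^*(\cF)$. We will use the greedy rounding bound \cite{Lovasz}
\begin{equation}\label{eq:round}
\tau(\cF)\le(1+\ln|\cF|)\,\tau^*(\cF).
\end{equation}

We will also use the Chernoff bounds \cite[Chapter 2]{JLR}. A hypergeometric variable with mean $\mu$ is at most $\mu/2$ with probability at most $e^{-\mu/8}$. A sum $X$ of independent indicators with mean at most $\mu$ satisfies $\mathbb P(X\ge(1+\theta)\mu)\le e^{-\theta^2\mu/3}$ for $0<\theta\le1$, and $\mathbb P(X\ge x)\le(e\mu/x)^x$ for $x\ge\mu$.

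\begin{thm}\label{thm:g}
For all $1\le m<k$,
\[
g^*(k,m)\le 4Ke^{-\kappa/30}\qquad\text{and}\qquad g(k,m)\le 4(1+2\ln K)Ke^{-\kappa/30}.
\]
\end{thm}

The theorem follows from two covering lemmas, which are used again in Section \ref{sec:upper}. The first handles sets that overlap a given edge heavily.

\begin{lem}\label{lem:near}
Let $A$ be a $k$-set, let $0\le t\le d$ be an integer, and let $\cF$ be a family of sets, each with at least $m+t$ vertices in $A$.
\begin{enumerate}
\item[(a)] If $0<\eps\le1$ and $t\ge(1-\eps)d$, then $\tau^*(\cF)\le K^\eps$.
\item[(b)] If $t\le m$, then $\tau^*(\cF)\le 2^{-t}K$ and $\tau(\cF)\le(1+2\ln K)2^{-t}K$.
\end{enumerate}
\end{lem}
\begin{proof}
Let $\cT$ be the family of $(m+t)$-subsets of $A$. Each member of $\cF$ contains a member of $\cT$, so it suffices to cover $\cT$. Giving weight $1/\binom{m+t}{m}$ to each $m$-subset of $A$ shows that $\tau^*(\cT)\le K/\binom{m+t}m$.

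In case (a), the inequality $1+(1-\eps)x\ge(1+x)^{1-\eps}$ for $x\ge0$ gives
\[
\binom{m+t}{m}=\prod_{i=1}^m\Big(1+\frac ti\Big)\ge\prod_{i=1}^m\Big(1+\frac di\Big)^{1-\eps}=K^{1-\eps}.
\]
In case (b), we have $\binom{m+t}{m}\ge\binom{2t}{t}\ge2^t$. Also $|\cT|\le K\binom dt\le K^2$ by \eqref{eq:vdm}, so the bound on $\tau(\cF)$ follows from \eqref{eq:round}.
\end{proof}

The second lemma covers the common neighborhood of two dissimilar edges by $m$-sets that draw vertices from both of them. Aharoni and Zerbib used a cover of this kind for $m=2$ in their upper bound on $g^*(k,2)$ \cite[Section 3]{AZ}. For large $m$, taking a suitable number of vertices from the second edge makes the saving exponential.

\begin{lem}\label{lem:far}
Let $0<\eps\le1$, and let $A$ and $B$ be $k$-sets with $|B\setminus A|\ge\eps d$. Let $\cF$ be a family of sets, each conflicting with both $A$ and $B$. Then
\[
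\tau^*(\cF)\le4Ke^{-\eps\kappa/15}.
\]
If $A$ and $B$ conflict, then also $\tau(\cF)\le4(1+2\ln K)Ke^{-\eps\kappa/15}$.
\end{lem}
\begin{proof}
Put $R=B\setminus A$, $\mu=m|R|/k$ and $r=\lceil\mu/2\rceil$. Then $\mu\ge\eps\kappa$ and $1\le r\le\min(m,|R|)$. Define
\[
\cT_1=\Big\{S\in\binom Bm:|S\cap R|<\frac\mu2\Big\},\qquad
\cT_2=\Big\{S\cup T:S\in\binom Am,\ T\in\binom Rr\Big\}.
\]
Take $F\in\cF$. If $|F\cap R|<\mu/2$, then any $m$-subset of $F\cap B$ belongs to $\cT_1$. Otherwise $F$ contains a member of $\cT_2$. Hence it suffices to cover $\cT_1\cup\cT_2$.

The family $\cT_1$ is an $m$-cover of itself. For a uniformly random $m$-subset $S$ of $B$, the variable $|S\cap R|$ is hypergeometric with mean $\mu$. Therefore
\[
|\cT_1|\le Ke^{-\mu/8}\le Ke^{-\eps\kappa/15}.
\]

To cover $\cT_2$, let $b=\lfloor\eps\kappa/15\rfloor$, so that $b\le r\le m$. Consider the $m$-sets with $m-b$ vertices in $A$ and $b$ vertices in $R$. Every member of $\cT_2$ contains $\binom mb\binom rb$ of them, so we give each the reciprocal of this number as its weight. Since $\binom k{m-b}\binom{d+b}b=K\binom mb$, we obtain
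\[
\tau^*(\cT_2)\le\frac{\binom k{m-b}\binom{|R|}b}{\binom mb\binom rb}
=K\,\frac{\binom{|R|}b}{\binom{d+b}b\binom rb}.
\]
If $b=0$, the right side is $K$. If $b\ge1$, then $(x/b)^b\le\binom xb\le(ex/b)^b$ and $r\ge m|R|/(2k)$ bound it by
\[
K\Big(\frac{e|R|b}{dr}\Big)^b\le K\Big(\frac{2eb}{\kappa}\Big)^b\le K\Big(\frac{2e}{15}\Big)^b\le Ke^{-b}.
\]
In both cases $\tau^*(\cT_2)\le Ke^{-b}\le3Ke^{-\eps\kappa/15}$. Adding $|\cT_1|$ proves the first claim.

If $A$ and $B$ conflict, then $|R|\le d$, so $|\cT_2|\le K\binom dr\le K^2$ by \eqref{eq:vdm}. Applying \eqref{eq:round} to $\cT_2$ proves the second claim.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:g}]
Let $\nu(H)=1$, so that any two edges of $H$ conflict, and fix $A\in H$. If some $B\in H$ has $|B\setminus A|\ge d/2$, apply Lemma \ref{lem:far} with $\eps=\frac12$ and $\cF=H$. Otherwise every edge has at least $m+\lceil d/2\rceil$ vertices in $A$. Then Lemma \ref{lem:near}(b) applies with $t=\lceil\kappa/2\rceil$, and $2^{-t}\le e^{-\kappa/30}$.
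\end{proof}

\section{An upper bound on the fractional ratio}\label{sec:upper}

The same two lemmas show that the conflict graph of any hypergraph has small codegrees, once we pass to a suitable random sample. This leads to a large $m$-matching.

\begin{thm}\label{thm:upper}
There is an absolute constant $C$ such that, for all $1\le m<k$,
\[
h^*(k,m)\le\frac{CK}{\min(e^{\kappa/480},\ln K)}.
\]
If $k\to\infty$ and $\kappa/\ln\ln k\to\infty$, then $h^*(k,m)\le(1+o(1))K/\ln K$.
\end{thm}

We rely on the following theorem of Campos, Jenssen, Michelen and Sahasrabudhe.

\begin{lem}[{\cite[Theorem 1.3]{CJMS}}]\label{lem:cjms}
Let $G$ be a graph on $n$ vertices with maximum degree at most $\Delta$. Suppose that any two distinct vertices have at most $2^{-7}\Delta/(\ln\Delta)^7$ common neighbors. Then $G$ has an independent set of size at least $(1-o(1))n\ln\Delta/\Delta$, where $o(1)$ tends to $0$ as $\Delta\to\infty$.
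\end{lem}

The next proof follows the sampling and deletion step of \cite[Section 2]{CJMS}, with a fractional $m$-matching in place of Lebesgue measure.

\begin{lem}\label{lem:sample}
Fix $0<\eps<\frac12$. If $\Delta\le K^{1-2\eps}$ and $\ln\Delta\le e^{\eps\kappa/120}$, then
\[
h^*(k,m)\le(1+o(1))\frac K{\ln\Delta},
\]
where $o(1)$ tends to $0$ as $\Delta\to\infty$, uniformly in $k$ and $m$.
\end{lem}
\begin{proof}
Let $H$ be a $k$-uniform hypergraph, and let $y$ be a fractional $m$-matching with $y(H)=\tau^*(H)$. Keep each edge $F$ independently with probability $p_F=\Delta y(F)/K$. Let $G$ be the graph on the kept edges in which two distinct edges are adjacent when they conflict. By duality,
\begin{equation}\label{eq:mass}
\sum_{F\in\cF}p_F\le\frac\Delta K\,\tau^*(\cF)\qquad\text{for every }\cF\subseteq H.
\end{equation}
In particular, the sum of $p_F$ over the edges $F$ conflicting with a given edge is at most $\Delta$.

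Put $\Delta'=\lceil\Delta+\Delta^{2/3}\rceil$ and $M=2^{-7}\Delta'/(\ln\Delta')^7$. Call a kept edge $A$ \emph{bad} if one of the following holds:
\begin{enumerate}
\item[(i)] $A$ has more than $\Delta'$ neighbors in $G$;
\item[(ii)] some kept edge $B\ne A$ has $|B\setminus A|<\eps d$;
\item[(iii)] some kept edge $B$ with $|B\setminus A|\ge\eps d$ has more than $M$ common neighbors with $A$ in $G$.
\end{enumerate}
Fix $A$ and condition on its being kept. We show that each of these events has probability $o(1)$.

The degree of $A$ is a sum of independent indicators with mean at most $\Delta$. Hence (i) has probability at most $e^{-\Delta^{1/3}/3}$.

An edge $B$ as in (ii) has at least $m+\lceil(1-\eps)d\rceil$ vertices in $A$. By Lemma \ref{lem:near}(a) and \eqref{eq:mass}, the expected number of such kept edges is at most $\Delta K^{\eps-1}\le K^{-\eps}\le\Delta^{-\eps}$.

For (iii), consider the pairs $(F,B)$ such that $A,F,B$ are distinct edges, $F$ conflicts with both $A$ and $B$, and $|B\setminus A|\ge\eps d$. The sum of $p_Fp_B$ over these pairs is at most $\Delta^2$. Given that $F$ and $B$ are kept, the number of common neighbors of $A$ and $B$ other than $F$ is a sum of independent indicators. By Lemma \ref{lem:far} and \eqref{eq:mass}, its mean is at most
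\[
4\Delta e^{-\eps\kappa/15}\le\frac{4\Delta}{(\ln\Delta)^8}\le\frac M8
\]
when $\Delta$ is large. So it exceeds $M-1$ with probability at most $(e/6)^{M-1}\le2^{-M/2}$. A union bound over the pairs $(F,B)$ shows that (iii) has probability at most $\Delta^22^{-M/2}=o(1)$.

It follows that, in some outcome, at least $(1-o(1))\Delta\tau^*(H)/K$ edges are kept and not bad. They induce a subgraph of $G$ with maximum degree at most $\Delta'$, in which any two distinct vertices have at most $M$ common neighbors. An independent set in this graph is an $m$-matching of $H$, so Lemma \ref{lem:cjms} gives
\[
\nu(H)\ge(1-o(1))\frac{\Delta\tau^*(H)}K\cdot\frac{\ln\Delta'}{\Delta'}=(1-o(1))\frac{\ln\Delta}K\,\tau^*(H).\qedhere
\]
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:upper}]
Let $L=\min(e^{\kappa/480},\frac12\ln K)$. If $L$ exceeds a suitable absolute constant $L_0$, then Lemma \ref{lem:sample} with $\eps=\frac14$ and $\Delta=e^L$ gives $h^*(k,m)\le2K/L$. Otherwise $h^*(k,m)\le K\le L_0K/L$. This proves the first claim.

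Now suppose that $\kappa/\ln\ln k\to\infty$, and fix $0<\eps<\frac12$. By \eqref{eq:lnK}, we eventually have $\ln K\le e^{\eps\kappa/120}$. So Lemma \ref{lem:sample} applies with $\Delta=K^{1-2\eps}$ and gives
\[
h^*(k,m)\le(1+o(1))\frac{K}{(1-2\eps)\ln K}.
\]
Since $\eps$ is arbitrary, the second claim follows.
\end{proof}

\section{A lower bound from sparse random hypergraphs}

A random hypergraph in which each $m$-set lies in about $(\ln K)^2$ edges comes within a factor of $2+o(1)$ of the second bound in Theorem \ref{thm:upper}.

\begin{thm}\label{thm:lower}
As $K\to\infty$, uniformly in $1\le m<k$, we have $h^*(k,m)\ge(\frac12-o(1))K/\ln K$.
\end{thm}

For an integer $n>k$, put
\[
N=\binom nk,\qquad Q=\binom{n-m}{d},\qquad \delta=\frac{K^2}{\binom nm}.
\]
Each $m$-subset of $[n]$ lies in $Q$ of the $k$-subsets, and double counting gives $\delta N=KQ$. We count $m$-matchings with the algorithm of Kleitman and Winston \cite{KW}. For an earlier use of such counts to bound independent sets inside a random subset, see \cite{KLRS}.

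\begin{lem}\label{lem:count}
Fix $k$, $m$, a real number $0<\eps<1$ and a positive integer $J$, and let $n$ be sufficiently large. If $s$ is a positive multiple of $J$ with $\delta s\le3\ln K$, then the number of $m$-matchings of size $s$ in $\binom{[n]}k$ is at most
\[
\left(\frac{eJN}s\,\exp\Big(-(1-\eps)\Big(1-\frac1J\Big)\frac{\delta s}2\Big)\right)^s.
\]
\end{lem}
\begin{proof}
Let $\Gamma$ be the graph on $\binom{[n]}k$ in which two distinct sets are adjacent when they conflict. We first show that, for every vertex set $U$ with $|U|\ge K^{-3}N$, the graph $\Gamma[U]$ has a vertex of degree at least $(1-\eps)\delta|U|$. By the Cauchy--Schwarz inequality,
\[
\sum_{A,B\in U}\binom{|A\cap B|}m=\sum_{S\in\binom{[n]}m}|\{A\in U:S\subseteq A\}|^2\ge\frac{K^2|U|^2}{\binom nm}=\delta|U|^2.
\]
The ordered pairs with $|A\cap B|>m$, including those with $A=B$, contribute at most
\[
|U|\cdot K\binom k{m+1}\binom{n-m-1}{d-1}=|U|\cdot K\binom k{m+1}\frac{dQ}{n-m}.
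\]
Since $\delta|U|\ge K^{-2}Q$, this is at most $\eps\delta|U|^2$ when $n$ is large. So at least $(1-\eps)\delta|U|^2$ ordered pairs share exactly $m$ vertices, and the required vertex exists.

Let $I$ be an $m$-matching of size $s$. Start with $U=\binom{[n]}k$ and repeat the following step. Take a vertex $A$ of maximum degree in $\Gamma[U]$, breaking ties by a fixed order. If $A\notin I$, delete $A$ from $U$. If $A\in I$, \emph{select} $A$, and delete $A$ and its neighbors from $U$. As $I$ is independent in $\Gamma$, its unselected members always remain in $U$, so all of them are eventually selected.

Let $U_i$ be the set $U$ just after the $i$th selection, with $U_0=\binom{[n]}k$. Then $U_i$ depends only on the set of the first $i$ selected vertices, because running the procedure with that set in place of $I$ gives the same steps up to the $i$th selection. While $|U|\ge K^{-3}N$, each selection deletes at least a $(1-\eps)\delta$ fraction of $U$. Hence, for $0\le i\le s$,
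\[
|U_i|\le\max\big(K^{-3},e^{-(1-\eps)\delta i}\big)N=e^{-(1-\eps)\delta i}N.
\]

Put $u=s/J$, and split $I$ into blocks $I_0,\dots,I_{J-1}$ of size $u$ in order of selection. Each $I_j$ is a subset of $U_{ju}$, which is determined by the earlier blocks. So the number of choices for $I$ is at most
\[
\prod_{j=0}^{J-1}\Big(\frac{eN}u\,e^{-(1-\eps)\delta ju}\Big)^u
=\Big(\frac{eJN}s\Big)^s\exp\Big(-(1-\eps)\delta u^2\,\frac{J(J-1)}2\Big),
\]
which is the stated bound.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:lower}]
Fix $0<\eps\le\frac1{10}$, and let $J=\lceil1/\eps\rceil$. Suppose that $K$ is large in terms of $\eps$, and take $n$ large in terms of $k$ and $\eps$. Put $D=(\ln K)^2$. Form $H$ by including each $k$-subset of $[n]$ independently with probability $p=D/Q$. The expected number of edges is $pN=DK/\delta$.

Let $s$ be the least multiple of $J$ with $\delta s\ge(2+8\eps)\ln K$. Since $\delta\to0$ as $n\to\infty$, we have $s\to\infty$, and we may assume that $\delta s\le(2+9\eps)\ln K\le3\ln K$. Note that
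\[
\frac{pN}s=\frac{DK}{\delta s}\le K\ln K\qquad\text{and}\qquad(1-\eps)^2(1+4\eps)\ge1+\eps.
\]
By Lemma \ref{lem:count}, the expected number of $m$-matchings of size $s$ in $H$ is at most
\[
\big(eJK\ln K\cdot K^{-1-\eps}\big)^s\le2^{-s}.
\]
So $\nu(H)<s$ with probability tending to $1$ as $n\to\infty$.

Call an edge of $H$ \emph{light} if each of its $m$-subsets lies in at most $(1+\eps)D$ other edges. Given that a $k$-set is an edge, it fails to be light with probability at most $Ke^{-\eps^2D/3}\le\eps^2$. By Markov's inequality, with probability at least $1-\eps$ at most $\eps pN$ edges are not light. Also $|H|\ge(1-\eps)pN$ with probability tending to $1$. We may therefore fix an $H$ with $\nu(H)<s$ and at least $(1-2\eps)pN$ light edges.

An $m$-set contained in a light edge lies in at most $(1+\eps)D+1\le(1+2\eps)D$ edges. So giving each light edge weight $1/((1+2\eps)D)$ defines a fractional $m$-matching, and
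\[
\frac{\tau^*(H)}{\nu(H)}\ge\frac{(1-2\eps)pN}{(1+2\eps)Ds}=\frac{1-2\eps}{1+2\eps}\cdot\frac K{\delta s}\ge\frac{1-2\eps}{(1+2\eps)(2+9\eps)}\cdot\frac K{\ln K}.
\]
Since $\eps$ can be taken arbitrarily small, the theorem follows.
\end{proof}

Theorems \ref{thm:upper} and \ref{thm:lower} give the estimate stated in the abstract. Together with Theorem \ref{thm:g}, our bounds also give the following explicit range. We have not tried to optimize the constant $2000$.

\begin{cor}\label{cor}
Let $k$ be sufficiently large, and suppose that $\min(m,k-m)\ge2000\ln\ln k$. Then
\[
\frac K{3\ln K}\le h^*(k,m)\le\frac{3K}{\ln K}\qquad\text{and}\qquad h^*(k,m)\ge e^{\kappa/60}g(k,m).
\]
In particular, $h^*(k,m)>g^*(k,m)$ and $h(k,m)>g(k,m)$.
\end{cor}
\begin{proof}
We have $\kappa\ge1000\ln\ln k$. For large $k$, it follows that $e^{\kappa/960}\ge\max(2\kappa,\ln k)$, so $\ln K\le e^{\kappa/480}$ by \eqref{eq:lnK}. Lemma \ref{lem:sample} with $\eps=\frac14$ and $\Delta=\sqrt K$ now gives $h^*(k,m)\le3K/\ln K$. Theorem \ref{thm:lower} gives $h^*(k,m)\ge K/(3\ln K)$, since $K\ge k$. Finally, by Theorem \ref{thm:g},
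\[
\frac{h^*(k,m)}{g(k,m)}\ge\frac{e^{\kappa/30}}{36(\ln K)^2}\ge\frac{e^{\kappa/30-\kappa/240}}{36}\ge e^{\kappa/60}.\qedhere
\]
\end{proof}

When $m$ is close to $k$, the threshold $\ln\ln k$ has the right order. The hypergraph of all $k$-subsets of a $(k+d)$-set has $\nu=1$, and by symmetry it has
\[
\tau^*=\frac{\binom{k+d}m}{K}=\frac{\binom{k+d}d}{\binom{2d}d}\ge\frac K{4^d}.
\]
For $d\le\frac12\ln\ln k$, this is of larger order than $K/\ln K$. We do not determine the order of $h^*(k,m)$ throughout the remaining range $\min(m,k-m)=O(\ln\ln k)$, and our counterexamples do not concern the case $m=k-1$, which contains Tuza's conjecture.

We also leave open the factor of $2$ between Theorems \ref{thm:upper} and \ref{thm:lower}. It is the same factor that separates Shearer's bound for triangle-free graphs \cite{Shearer} from the independence number of random regular graphs. The authors of \cite{CJMS} suggest that the bound in Lemma \ref{lem:cjms} can be doubled. If this is so, even under a codegree bound with a higher power of $\ln\Delta$, then the proof of Lemma \ref{lem:sample} yields $h^*(k,m)=(\frac12+o(1))K/\ln K$ whenever $\min(m,k-m)/\ln\ln k\to\infty$.

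\end{document}
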